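\documentclass{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}{Conjecture}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\wh}{\widehat}
\newcommand{\wti}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\pd}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Hess}{\operatorname{Hess}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{Rank Three Formally Dual Pairs and Planar Relative Difference Sets in Large Characteristic}
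\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Pott and Sch\"uler showed that a primitive formally dual set of rank three is an $(n,n,n,1)$ relative difference set, and asked a question about the groups in which such sets can live. The same groups act on projective planes of order $n$. For even $n$, they were determined by Ganley in 1976. For odd $n$, Blokhuis, Jungnickel and Schmidt proved that $n=p^m$ is a prime power and that the group has rank at least $m+1$, while the expected answer is that the group is elementary abelian, of rank $2m$. In this paper, we prove the expected answer for every $m$ and all primes $p$ which are sufficiently large in terms of $m$. In this range, it follows that the primitive formally dual sets of rank three are exactly the graphs of planar functions. The proof combines the divisibility of character sums with the polynomial method. It shows that a relative difference set in any other group would contain large pieces of polynomial graphs, and that these pieces produce a character sum which is not divisible enough.

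\smallskip
\noindent \textbf{Keywords.} Character sum, finite abelian group, formally dual pair, planar function, polynomial method, projective plane, relative difference set.

\noindent \textbf{Mathematics Subject Classification}: 05B10, 05B25, 11T06, 51E15.
\end{abstract}

\section{Formal duality and relative difference sets}

Formal duality was discovered in numerical experiments on energy-minimizing periodic configurations \cite{CKS}, and was reduced in \cite{CKRS} to a relation between finite sets. Let $G$ be a finite abelian group with character group $\wh{G}$. Two subsets $S \subset G$ and $T \subset \wh{G}$ form a \emph{formally dual pair} if for each $\chi \in \wh{G}$,
$$
|\chi(S)|^2=\frac{|S|^2}{|T|}\,\big|\{(t_1,t_2) \in T \times T \mid \chi=t_1t_2^{-1}\}\big|.
$$
The pair is \emph{primitive}, and $S$ is a \emph{primitive formally dual set}, if neither set lies in a coset of a proper subgroup or is a union of cosets of a nontrivial subgroup. Li, Pott and Sch\"uler \cite{LPS} proved that the multiset of differences of such a set $S$ is an integral linear combination of subgroups. The least number of subgroups needed is the \emph{rank} of $S$.

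The smallest nontrivial rank leads to a classical object. Let $G$ have order $n^2$ and let $N$ be a subgroup of order $n$. An $n$-subset $R$ of $G$ is an \emph{$(n,n,n,1)$ relative difference set} (RDS) relative to $N$, if the differences of distinct elements of $R$ cover each element of $G \sm N$ exactly once. We write $N^\perp$ for the group of characters which are principal on $N$.

\begin{proposition}\label{prop-LPS}
Let $G$ be a nontrivial finite abelian group.
\begin{itemize}
\item[(1)] {\rm\cite[Theorems 4.16, 4.17, 4.19]{LPS}} A primitive formally dual set in $G$ has rank at least three. If its rank is three, then it is an $(n,n,n,1)$-RDS.
\item[(2)] {\rm\cite[Theorem 3.7]{LPS}} An $(n,n,n,1)$-RDS in $G$ relative to $N$ forms a primitive formally dual pair with $T$ if and only if $T$ is an $(n,n,n,1)$-RDS in $\wh{G}$ relative to $N^\perp$.
\end{itemize}
\end{proposition}

In view of (2), it was asked in \cite[Section 6, Problem (2)]{LPS} whether $N^\perp$ is always isomorphic to $N$. This is part of a much older problem. An $(n,n,n,1)$-RDS is equivalent to a projective plane of order $n$ with a collineation group of type (b) in the classification of Dembowski and Piper \cite{DP}, and one would like to know which abelian groups occur. When $G=V \times N$, the RDSs relative to $N$ are the graphs of the planar functions $V \rightarrow N$ of Dembowski and Ostrom \cite{DO}. We summarize what is known in general.

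\begin{proposition}\label{prop-known}
Let $G$ be an abelian group containing an $(n,n,n,1)$-RDS, where $n>1$.
\begin{itemize}
\item[(1)] {\rm\cite{Ganley}} If $n$ is even, then $n=2^m$ and $G \cong \Z_4^m$.
\item[(2)] {\rm\cite[Theorem 1.1]{BJS}} If $n$ is odd, then $n=p^m$ for a prime $p$, and $G$ has rank at least $m+1$.
\end{itemize}
\end{proposition}

Exponent bounds and small cases were studied in \cite{MP,MS}, and improving the rank bound is \cite[Problem 8.1]{PSZ}. For recent progress on another type in the Dembowski--Piper classification, see \cite{LS}. All known examples of odd order support the following folklore conjecture.

\begin{conjecture}\label{conj-main}
Let $p$ be an odd prime. An abelian group containing a $(p^m,p^m,p^m,1)$-RDS is elementary abelian.
\end{conjecture}

We are not aware of any $m \ge 3$ for which this was known for infinitely many $p$. Our main result establishes it for every $m$, with finitely many exceptional primes.

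\begin{theorem}\label{thm-main}
For each $m \ge 1$, there is a number $p_0(m)$ with the following property. If $p \ge p_0(m)$ is a prime and an abelian group $G$ contains a $(p^m,p^m,p^m,1)$-RDS, then $G \cong \Z_p^{2m}$.
\end{theorem}

\begin{corollary}\label{cor-main}
Let $p \ge p_0(m)$ and let $G$ be an abelian group of order $p^{2m}$.
\begin{itemize}
\item[(1)] $G$ contains a primitive formally dual set of rank three if and only if $G \cong \Z_p^{2m}$.
\item[(2)] Each $(p^m,p^m,p^m,1)$-RDS in $G$ satisfies $N^\perp \cong N$ and is a primitive formally dual set of rank three. Thus, the rank three sets are exactly the graphs of planar functions $\Fp^m \rightarrow \Fp^m$, with respect to the decompositions $G \cong \Fp^m \times \Fp^m$.
\end{itemize}
\end{corollary}

We stress that Conjecture~\ref{conj-main} remains open when $p$ is small compared with $m$. Nor do we settle the conjecture of \cite{CKRS} on formally dual pairs in cyclic groups.

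Our starting point is that divisibility of character sums \cite{Turyn} forces power sums over $R$ to vanish modulo $p$. Arguments of this type underlie the classification of planar functions over prime fields \cite{Gluck,Hiramine,RS} and the degree bound in \cite{BB}. We also borrow the closure inequality of Nie and Wang \cite{NW}, the use of Frobenius powers in \cite{Fedder,HH}, and the $p$-derivation of an equation, as in \cite{Buium,KTY}. The step which lowers degrees by means of $z^p=z$ is in the spirit of Stepanov's method.

The paper is organized as follows. In Section~\ref{sec2}, we define the cost of a function and show that characters of order at least $p^2$ make certain indicator functions almost free (Lemma~\ref{lem-cost}). In Section~\ref{sec3}, we exclude the groups having one or two cyclic factors of the largest order (Theorem~\ref{thm-toprank}). Section~\ref{sec4} develops the polynomial tools, of which the main one isolates a linear space on a variety at an explicit cost (Lemma~\ref{lem-isolate}). In Section~\ref{sec5}, we find polynomial graphs inside $R$ (Proposition~\ref{prop-graphs}) and complete the proof. Section~\ref{sec6} lists some remaining problems.

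\section{Fundamental facts about character sums}\label{sec2}

From now on, $p$ is an odd prime, $n=p^m$, and $R$ is an $(n,n,n,1)$-RDS relative to $N$ in an additively written abelian group $G$. A nonzero element of $G$ is a difference of two elements of $R$ in at most one way. We call this the \emph{Sidon property}. For a nonprincipal character $\chi$, we have $\chi(R)=0$ if $\chi \in N^\perp$, and $|\chi(R)|^2=n$ otherwise. By Proposition~\ref{prop-known}(2),
\begin{equation}\label{eqn-pG}
|pG| \le n/p.
\end{equation}

Put $\zeta_k=e^{2\pi i/k}$, $\omega=\zeta_p$ and $p^*=(-1)^{(p-1)/2}p$. Fix an embedding of $\ol{\Q}$ in $\ol{\Q}_p$. Let $v_p$ be the valuation with $v_p(p)=1$, and call an element \emph{integral} if its valuation is nonnegative.

\begin{lemma}\label{lem-char}
Let $\chi \in \wh{G}$ have order $p^a$.
\begin{itemize}
\item[(1)] We have $v_p(\chi(R)) \ge m/2$. If $\chi \notin N^\perp$, then $\chi(R)=\pm\zeta(\sqrt{p^*})^m$, where $\zeta^{p^a}=1$.
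\item[(2)] If $a \ge 2$ and $C$ is a coset of $\ker\chi^p$, then $\chi(R \cap C)$ equals $0$ or $\chi(R)$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) We may assume $\chi \notin N^\perp$. There is only one prime ideal above $p$ in $\Z[\zeta_{p^a}]$. Hence $\chi(R)/(\sqrt{p^*})^m$ is an algebraic integer. All its conjugates have absolute value one, so it is a root of unity.

(2) The sums $\chi(R \cap C)$, for the various cosets $C$, lie in distinct summands of
$$
\Q(\zeta_{p^a})=\bigoplus_{0 \le j<p^{a-1}}\zeta_{p^a}^j\Q(\omega).
$$
By (1), their total lies in a single summand.
\end{proof}

We fix a decomposition
$$
G=\Z_{p^{e_1}} \times \cdots \times \Z_{p^{e_M}}, \qquad e=e_1 \ge \cdots \ge e_d \ge 2, \quad e_{d+1}=\cdots=e_M=1,
$$
so that $M \le 2m$, and $d \le m-1$ by \eqref{eqn-pG}. For $x \in G$, let $z(x) \in \Fp^M$ be the reduction of $x$ modulo $p$. We write $\kappa=(z_1,\ldots,z_d)$. For $i \le d$, let $y_i(x) \in \Fp$ be the coefficient of $p^{e_i-1}$ in the base $p$ expansion of $x_i$. Put $E=\{x \in G \mid px=0\}$. On each coset of $E$, the function $\kappa$ is constant, and $z_{d+1},\ldots,z_M,y_1,\ldots,y_d$ are affine coordinates.

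\begin{definition}
Let $\Omega \subset G$ and let $\cX$ be a subgroup of $\wh{G}$. A function $\theta:\Omega \rightarrow \Fp$ has cost at most $t$ with respect to $\cX$, if there are $a_\chi \in \ol{\Q}_p$ with $v_p(a_\chi) \ge -t/(p-1)$, such that $\sum_{\chi \in \cX}a_\chi\chi$ is integral at each point of $\Omega$ and reduces there to $\theta$.
\end{definition}

The cost of a sum is at most the larger of the two costs, and the cost of a product is at most the sum of the two costs. By Lemma~\ref{lem-char}(1),
\begin{equation}\label{eqn-moment}
\sum_{x \in R}\theta(x)=0 \qquad \mbox{whenever $\theta$ has cost less than $m(p-1)/2$ on $R$.}
\end{equation}

For a polynomial $h$ over $\Fp$, fix a lift $\wti{h}$ of the same degree with integer coefficients, and define
$$
h^\sharp=\frac{\wti{h}(z_1^p,z_2^p,\ldots)-\wti{h}(z_1,z_2,\ldots)^p}{p} \bmod p.
$$
A function $f:\Omega \rightarrow \Fp$ is called a \emph{coordinate} if $\omega^f$ agrees on $\Omega$ with a root of unity times a character in $\cX$. For instance, the $z_i$ are coordinates if $\cX$ contains all characters of order $p$.

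\begin{lemma}\label{lem-cost}
\quad
\begin{itemize}
\item[(1)] A polynomial of degree $t$ in coordinates has cost at most $t$.
\item[(2)] Let $h$ be a polynomial of degree at most $t$ in coordinates, which either vanishes on $\Omega$ or has degree one. Then $h^\sharp$ has cost at most $p+t$.
\item[(3)] With respect to $\wh{G}$, the indicator function of a coset of $E$ and each $y_i$ have cost at most $2m$. The indicator function of $\{\kappa=\kappa_0\}$ has cost at most $2m$ with respect to the characters of order at most $p^2$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\tau(a)$ be the Teichm\"uller lift of $a \in \Fp$, so that $\tau(a)^p=\tau(a)$. We have $\tau(a)=\sum_\lambda c_\lambda\omega^{\lambda a}$, where
$$
c_\lambda=\frac1p\sum_{j=0}^{p-1}(\omega^{-\lambda}-1)^j\sum_{a=0}^{p-1}\tau(a)\binom{a}{j}.
$$
The inner sum is divisible by $p$ for $j \le p-3$. Thus $v_p(c_\lambda) \ge -1/(p-1)$, which gives (1). If $h$ vanishes on $\Omega$, then $\wti{h}(\tau(z))/p$ is integral on $\Omega$ and reduces to $h^\sharp(z)$. If $h$ has degree one, then $\deg h^\sharp \le p$. This gives (2).

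For (3), let $\zeta=\zeta_{p^a}$ and $k \le p^{a-1}$. The Gaussian binomial coefficient
$$
\prod_{j=0}^{k-1}(1-\zeta^{x-j})\Big/\prod_{j=1}^{k}(1-\zeta^{j}), \qquad x \in \Z_{p^a},
$$
is integral and reduces to $\binom{x}{k}$. Its denominator has valuation
$$
\sum_{j=1}^k\frac{p^{v_p(j)}}{p^{a-1}(p-1)} \le \frac{ak}{p^{a-1}(p-1)} \le \frac{a}{p-1}.
$$
So $\binom{x}{k}$ has cost at most $a$. By Lucas' theorem, $\binom{x}{p^{a-1}}$ is the leading digit of $x$, and $\binom{x-c-1}{p^{a-1}-1}$ is the indicator function of $x \equiv c \pmod{p^{a-1}}$. Now take $a=e_i$, respectively $a=2$, for each $i \le d$.
\end{proof}

Part (3) is where the hypothesis that $G$ is not elementary abelian will enter. Fixing a coordinate by a polynomial costs $p-1$, whereas fixing all of $\kappa$ has bounded cost.

\section{Groups with few cyclic factors of the largest order}\label{sec3}

The following theorem holds uniformly in $m$.

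\begin{theorem}\label{thm-toprank}
There is an absolute constant $p_1$ such that the following holds. If $p \ge p_1$ and $G$ has exponent $p^e \ge p^2$, then $p^{e-1}G$ has rank at least three.
\end{theorem}
\begin{proof}
Suppose that $K=p^{e-1}G$ has order $p^s$ with $s \in \{1,2\}$. By \eqref{eqn-pG}, $p^s \le n/p$. All implied constants in this proof are absolute. Put $\varphi(\chi)=\chi(R)/\sqrt{n}$. By the Sidon property, for $\alpha,\beta \in \wh{G}$,
\begin{equation}\label{eqn-fourth}
\avg_{\chi \in \wh{G}}\ \varphi(\chi)\ol{\varphi(\chi\alpha)\varphi(\chi\beta)}\varphi(\chi\alpha\beta)=\frac{|\alpha(R)|^2+|\beta(R)|^2-n}{n^2}.
\end{equation}
For $\alpha \ne 1$, this is $O(1/n)$ if $\beta \ne 1$, and $1+O(1/n)$ if $\beta=1$. The subgroup $U=\{\chi^{p^{e-1}} \mid \chi \in \wh{G}\}$ has order $p^s$ and lies in $K^\perp$. Consequently,
\begin{equation}\label{eqn-AP}
\sum_{\alpha \in U \sm \{1\}}\ \avg_{\chi \in \wh{G}}\ \varphi(\chi)\ol{\varphi(\chi\alpha)}^2\varphi(\chi\alpha^2)=O(1/p).
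\end{equation}
Since $|\varphi| \le 1$ except at the principal character, the characters $\chi \in K^\perp$ contribute $O(1)$ to \eqref{eqn-AP}.

Call a coset of $U$ \emph{active} if it is not contained in $K^\perp$. On an active coset, $\delta=\chi^{p^{e-1}}$ is a fixed nonprincipal element of $U$. Applying the Galois automorphism $\zeta_{p^e} \mapsto \zeta_{p^e}^{1+tp^{e-1}}$ to Lemma~\ref{lem-char}(1), we get $\varphi(\chi\delta^t)=\varphi(\chi)\omega^{t\lambda}$ for all $t$, where $\lambda$ depends on $\chi$. So each term of \eqref{eqn-AP} with $\alpha \in \langle\delta\rangle$ equals $|\varphi(\chi)|^4$, and these terms contribute $p+O(1)$. If $s=1$, there are no further terms and we have a contradiction.

Let $s=2$. On an active coset, write $U=\langle\alpha_0,\delta\rangle$ and
$$
\varphi(\chi_0\alpha_0^a\delta^t)=c(a)\omega^{t\lambda(a)}, \qquad |c(a)| \in \{0,1\}.
$$
For $j \in \Fp$, let $c_j$ agree with $c$ where $\lambda=j$ and vanish elsewhere, and let $\sigma_j$ be the size of its support. Define
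$$
A_j=\sum_{k \ne 0}\sum_{a}c_j(a)\ol{c_j(a+k)}^2c_j(a+2k), \qquad
E_j=\sum_{k \ne 0}\Big|\sum_a c_j(a+k)\ol{c_j(a)}\Big|^2,
$$
and $\cE_j=\sigma_j(\sigma_j-1)+E_j$. We write $\mathbb{E}$ for the average over all cosets of $U$, where inactive cosets count as zero.

For $\alpha=\alpha_0^k\delta^l$ with $k \ne 0$, put $\lambda_i=\lambda(a+ik)$. The corresponding term of \eqref{eqn-AP} is
$$
c(a)\ol{c(a+k)}^2c(a+2k)\,\omega^{t(\lambda_0-2\lambda_1+\lambda_2)+2l(\lambda_2-\lambda_1)}.
$$
Summing over $k$ and $l$ and averaging over $a$ and $t$ gives $\sum_jA_j$. Hence
\begin{equation}\label{eqn-A}
\mathbb{E}\sum_jA_j=-p+O(1).
\end{equation}
A similar computation shows that on an active coset,
$$
\sum_{\alpha \in U \sm \{1\}}\Big|\avg_\chi \varphi(\chi\alpha)\ol{\varphi(\chi)}\Big|^2=\frac1p\sum_j(\sigma_j^2+E_j)-\Big(\frac1p\sum_j\sigma_j\Big)^2 \ge \frac1p\sum_j\cE_j.
$$
By \eqref{eqn-fourth}, the left side has average $(p^2-1)(p^{-2}+O(1/n))$ over all cosets. Therefore,
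\begin{equation}\label{eqn-E}
\mathbb{E}\sum_j\cE_j \le p+O(1).
\end{equation}

We claim that $|A_j| \le \frac{89}{90}\cE_j$, which contradicts \eqref{eqn-A} and \eqref{eqn-E} for large $p$. This is clear if $\sigma_j \le 1$. If $2 \le \sigma_j \le 10<p$, the support of $c_j$ is not closed under $(a,a') \mapsto 2a'-a$, so $|A_j| \le \sigma_j(\sigma_j-1)-1$. Finally, note that $A_j+\sigma_j=\sum_a\ol{c_j(a)}^2(c_j*c_j)(2a)$ and $\|c_j*c_j\|_2^2=\sigma_j^2+E_j$. For $\sigma_j \ge 11$, the Cauchy--Schwarz inequality gives
$$
|A_j| \le \sigma_j+\sqrt{\sigma_j(\sigma_j^2+E_j)} \le \sigma_j+\sigma_j^{3/2}+\frac{\sigma_j+E_j}{2} \le \frac{\cE_j}{2}. \qedhere
$$
\end{proof}

\section{Point sets and polynomials of small degree}\label{sec4}

In this section and the next, $m$ is fixed, $p$ is sufficiently large, and implied constants depend only on $m$. Put
$$
T_0=\big\lceil p^{1-1/(40m)}\big\rceil.
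$$
A number is \emph{small} if it is at most $T_0(\log p)^{O(1)}$, and a polynomial is \emph{small} if its degree is. Thus small numbers are $o(p)$. Polynomials have coefficients in $\Fp$ unless stated otherwise, and neighborhoods refer to the Zariski topology.

\subsection{Preliminaries}

For $S \subset \Fp^M$, let $\dim(S)$ be the dimension of the space of functions on $S$ given by polynomials of degree at most $T_0$. Let $\cl(S)$ be the set of points of $\Fp^M$ at which all polynomials of degree at most $T_0$ vanishing on $S$ also vanish. The following lemma is a form of the inequality in \cite{NW}.

\begin{lemma}\label{lem-closure}
If $M \le 2m$, then $\dim(S) \ge p^{-1/10}|S|$ and $|\cl(S)| \le p^{1/10}|S|$.
\end{lemma}
\begin{proof}
Fix a graded monomial order. The exponents of the standard monomials of the ideal of $S$ form a subset of $\{0,\ldots,p-1\}^M$ of size $|S|$, which is closed under decreasing entries. Put $A=\lceil Mp/T_0\rceil$. The map $\alpha \mapsto \lfloor\alpha/A\rfloor$ is at most $A^M$-to-one, and its values are standard exponents of degree at most $T_0$. As $A^M \le p^{1/10}$, the first inequality follows. Apply it to $\cl(S)$ and use $\dim(\cl(S))=\dim(S) \le |S|$ to get the second.
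\end{proof}

The next lemma is a standard fact about Reed--Muller codes.

\begin{lemma}\label{lem-RM}
Let $\mu:\Fp^l \rightarrow \Fp$ be nonzero, and suppose $\sum_z\mu(z)q(z)=0$ for all polynomials $q$ of degree less than $t$. Then $\mu$ is given by a polynomial of degree at most $l(p-1)-t$, and its support has at least $p^{t/(p-1)}$ points.
\end{lemma}
\begin{proof}
Let $z^\alpha$ be the leading monomial of the reduced polynomial of $\mu$ in a graded order. The sum is nonzero for $q=\prod_iz_i^{p-1-\alpha_i}$, so $|\alpha| \le l(p-1)-t$. By the footprint bound, the support has at least $\prod_i(p-\alpha_i)$ points, and $p-\alpha_i \ge p^{(p-1-\alpha_i)/(p-1)}$ by convexity.
\end{proof}

Let $h_1,\ldots,h_c$ be polynomials of degree at most $T$ with zero set $Y$. Split the variables as $z=(u,v)$, where $u=(u_1,\ldots,u_k)$ and $v=(v_1,\ldots,v_c)$, and put $J=\det(\pd h_i/\pd v_j)$. Where $J \ne 0$, the variety $Y$ is smooth and the $u_i$ are local coordinates on it. We denote the corresponding commuting derivations by $\pd_1,\ldots,\pd_k$. By Cramer's rule, each $J\pd_i$ is a polynomial vector field with coefficients of degree $O(T)$.

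\subsection{Enclosing a point set in a smooth variety}

After discarding the zeros of a small polynomial, an arbitrary point set looks like a Zariski dense subset of a smooth variety.

\begin{lemma}\label{lem-leaf}
Let $X \subset \Fp^M$ with $M \le 2m$, and let $P_0$ be a polynomial of degree at most $T_0$ which does not vanish on all of $X$. Then there are a small number $T \ge T_0$ and polynomials $P,h_1,\ldots,h_c$ of degree at most $T$, with $P_0 \mid P$, such that $Z=\{x \in X \mid P(x) \ne 0\}$ is nonempty and the following holds.
\begin{itemize}
\item[(1)] The $h_i$ vanish on $X$, and their differentials are independent at each point of $Z$.
\item[(2)] Each polynomial of degree at most $T\log p$ which vanishes on $Z$ vanishes on the zero set $Y$ of the $h_i$ near each point of $Z$.
\end{itemize}
\end{lemma}
\begin{proof}
We start with $c=0$, $P=P_0$ and $T=T_0$. We maintain (1) in the stronger form that a fixed minor $J$ of order $c$ has no zero on $Z$. If $c=M$, then (2) holds. It suffices to show that if (2) fails, we can increase $c$ by one at the price of replacing $T$ with $T(\log p)^2$.

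Let $g$ violate (2), and put $k=M-c \ge 1$. Let $\nu \ge 1$ be the least order of vanishing of $g|_Y$ at a point of $Z$. Choose a power $q>\nu$ of $p$, put $a=\lceil kq/\nu\rceil$, and write
$$
\Gamma=g^a(h_1\cdots h_c)^{q-1}=\sum_{0 \le \beta_i<q}z^\beta\Gamma_\beta^q.
$$
Since $a/q \le k+1$, each $\Gamma_\beta$ has degree $O(T\log p)$.

For an ideal $\mathfrak{b}$, let $\mathfrak{b}^{[q]}$ be generated by the $q$-th powers of its elements. The polynomial ring is free over its subring of $q$-th powers, with basis $\{z^\beta\}$. So $\Gamma \in \mathfrak{b}^{[q]}$ if and only if all $\Gamma_\beta$ lie in $\mathfrak{b}$. Let $x \in Z$ have maximal ideal $\fm$, and take $\mathfrak{b}=(h_1,\ldots,h_c)+\fm^j$. Using the $h_i$ and the $u_i-u_i(x)$ as local coordinates, we see that $\Gamma \in \mathfrak{b}^{[q]}$ if and only if $g^a|_Y \in (\fm^j|_Y)^{[q]}$.

At each point of $Z$, the order of $g^a|_Y$ is at least $kq>k(q-1)$. So this membership holds for $j=1$, and all $\Gamma_\beta$ vanish on $Z$. At some point of $Z$, the order is $a\nu<(k+1)q$. There the membership fails for $j=k+1$, so some $\Gamma_\beta|_Y$ has order at most $k$.

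If the least order of a function at the points of $Z$ is $j$, with $2 \le j<p$, then a suitable $J\pd_i$ lowers it to exactly $j-1$. We thus obtain a polynomial $g'$ of degree $O(T\log p)$ which vanishes on $Z$, and such that $g'|_Y$ has order one at some $x \in Z$. Put $h_{c+1}=Pg'$, and multiply $P$ by a Jacobian minor of $h_1,\ldots,h_{c+1}$ which is nonzero at $x$.
\end{proof}

Suppose we multiply $P$ by a polynomial $P'$ of degree $O(T)$, keeping $Z$ nonempty. Then (2) still holds up to degree $\frac12T\log p$, as one sees by applying it to $gP'$.

\subsection{Isolating a linear space}

Let $h_1,\ldots,h_c$ have degree at most a small number $T$, in at most $2m+1$ variables. We keep the notation $Y$, $u$, $v$, $J$ and $\pd_i$. For a linear form $f$, put $H(f)=(\pd_i\pd_jf)$. Fix a linear form $f$ over $\Fp$ and an integer $0 \le r \le k$, and put $l=k-r$. The function
$$
D=J^{3r+1}\det(\pd_i\pd_jf)_{1 \le i,j \le r}
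$$
is given on $Y$ by a polynomial of degree $O(T)$. A point $x \in Y(\Fp)$ is \emph{regular} if $D(x) \ne 0$ and, on a neighborhood of $x$ in $Y$, the matrix $H(f')$ has rank at most $r$ for each linear form $f'$ over $\ol{\mathbb{F}}_p$.

Where $D \ne 0$, define vector fields $\xi_j=\pd_{r+j}+\sum_{i \le r}c_{ji}\pd_i$, for $1 \le j \le l$, by requiring $\xi_j\pd_if=0$ for $i \le r$. Near a regular point $x$, they form a basis of the kernel of $H(f)$. Let $L_x$ be the affine subspace through $x$ with directions $(\xi_jz)(x)$. It has dimension $l$. The subspace $L_x$ determines, and is determined by, the value at $x$ of the vector
$$
\iota=\Big(\xi_1z,\ \ldots,\ \xi_lz,\ z-\sum_ju_{r+j}\,\xi_jz\Big).
$$
For some $A=O(1)$, the entries of $D^A\iota$ are given by small polynomials.

The next lemma is a version of the classical linearity of contact loci.

\begin{lemma}\label{lem-contact}
Let $x$ be a regular point.
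\begin{itemize}
\item[(1)] Near $x$, we have $\xi_j\iota=0$ for all $j$.
\item[(2)] Each polynomial of degree less than $p$ which vanishes on $Y$ near $x$ vanishes on $L_x$.
\item[(3)] If $x'$ is regular and $L_x \cap L_{x'}$ contains a point where $D \ne 0$, then $L_x=L_{x'}$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Let $\xi,\xi'$ be two of the $\xi_j$. Since $H(f)+\varepsilon H(f')$ has rank at most $r$ for all $\varepsilon$, we have $H(f')(\xi,\xi')=0$ for each linear form $f'$. Applying $\pd_i$ to $H(f)(\xi,\xi')=0$ shows that the tensor of third derivatives of $f$ vanishes on $(\xi,\xi',\pd_i)$. Let $\xi''$ be obtained by applying $\xi$ to the coefficients of $\xi'$. Applying $\xi$ to $\xi'\pd_if=0$, we find that $\xi''$ lies in the kernel of $H(f)$. It involves only $\pd_1,\ldots,\pd_r$, so $\xi''=0$. Hence $\xi\xi'f'=H(f')(\xi,\xi')+\xi''f'=0$ for each $f'$, and (1) follows.

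(2) Let $\xi=\sum_jt_j\xi_j$ with $t_j \in \Fp$, and let $g$ be a polynomial of degree less than $p$. Since $\xi(\xi z)=0$, the number $(\xi^sg)(x)$ is the $s$-th derivative of $g$ along the line through $x$ with direction $(\xi z)(x)$. If these numbers vanish for all $s$, then $g$ vanishes on the line. This proves (2).

(3) By (1), the last argument also applies to the entries of $D^A(\iota-\iota(x))$. So the rational map $\iota$ equals $\iota(x)$ at the points of $L_x$ where $D \ne 0$. Therefore $\iota(x)=\iota(x')$.
\end{proof}

Now we come to the main tool. It says that each direction in which the Hessian is nondegenerate can be fixed at half of the usual cost.

\begin{lemma}\label{lem-isolate}
Let $x_0$ be a regular point. There is a polynomial $\theta$ such that $\theta(x_0) \ne 0$, and $\theta(x)=0$ for each regular point $x \notin L_{x_0}$. It can be chosen as a sum of terms $h_{i_1}^\sharp\cdots h_{i_s}^\sharp q$, where $s \le r$ and
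$$
\deg q \le \frac{r(p-1)}{2}-sp+\Delta
$$
for a small number $\Delta$.
\end{lemma}
\begin{proof}
By the adjugate formula, there are small polynomials $\lambda_i$ with $\sum_i\lambda_i\,\pd h_i/\pd v_j=J\,\pd f/\pd v_j$ for all $j$. Put $a_j=\sum_i\lambda_i\,\pd h_i/\pd z_j$. Introduce a second set of variables $w$, and define
\begin{align*}
\Lambda(z,w)&=\sum_ja_j(w)(z_j-w_j),\\
W(z,w)&=\frac1p\Big[\Big(\sum_j\wti{a}_j(w)(z_j-w_j)\Big)^p-\sum_j\wti{a}_j(w)^p(z_j^p-w_j^p)\Big] \bmod p,\\
\Xi(z,w)&=W(z,w)+\sum_i\lambda_i(w)^p\big(h_i^\sharp(z)-h_i^\sharp(w)\big).
\end{align*}
Let $g$ be a polynomial which agrees on $Y$ with
$$
\prod_{j=1}^l\big(u_{r+j}-u_{r+j}(x_0)\big)^{p-1}\prod_{\iota_b}D^{A(p-1)}\Big(1-\big(\iota_b-\iota_b(x_0)\big)^{p-1}\Big),
$$
where $\iota_b$ runs over the entries of $\iota$. Write $\nu=r(p-1)/2=\nu_1p+\nu_0$ with $0 \le \nu_0<p$, and expand
$$
\Gamma(z,w)=\Xi^{\nu_1}\Lambda^{\nu_0}\,g(w)\prod_ih_i(w)^{p-1}=\sum_{0 \le \beta_j<p}w^\beta\,\Gamma_\beta(z,w_1^p,w_2^p,\ldots).
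$$
We define $\theta(z)=\Gamma_{(p-1,\ldots,p-1)}(z,z)$. In the variables $z$, the polynomial $\Lambda$ has degree at most one and $W$ has degree at most $p$. We may choose $g$ so that the degree of $\Gamma$ in $w$ is at most $p\Delta$, with $\Delta$ small. Hence $\theta$ has the required form.

Fix a regular point $x$ and put $z=x$. Let $B$ be the local ring of $Y$ at $x$, in the variables $w$, modulo the $p$-th powers of the elements of its maximal ideal. Since $x$ is rational, $\theta(x)$ is the coefficient of $\prod_j(w_j-x_j)^{p-1}$ in the expansion of $\Gamma(x,w)$ around $x$. The $h_i$ are part of a system of local coordinates at $x$. It follows that $\theta(x)=0$ if $\Xi^{\nu_1}\Lambda^{\nu_0}g$ is zero in $B$, and $\theta(x) \ne 0$ if this element generates the socle of $B$.

Put $\sigma_i=\pd_if-(\pd_if)(x)$ for $i \le r$, and $t_j=u_{r+j}-u_{r+j}(x)$ for $j \le l$. Then $B=\Fp[\sigma,t]/(\sigma_i^p,t_j^p)$ and $\xi_j=\pd/\pd t_j$. The common kernel of the $\xi_j$ is the subring $B_0=\Fp[\sigma]/(\sigma_i^p)$. On $Y$ we have $\Lambda=J\Lambda_0$, where
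$$
\Lambda_0=f(x)-f(w)-\sum_i(\pd_if)(w)\big(u_i(x)-u_i(w)\big).
$$
We compute $\pd_j\Lambda_0=\sum_i(\pd_j\pd_if)(u_i-u_i(x))$. So $\Lambda_0$ lies in $B_0$, it vanishes to second order, and its quadratic part $q_0$ is a nondegenerate form in $\sigma_1,\ldots,\sigma_r$.

Next, we take differentials on $Y$ with coefficients in $B$, where $w_j^p=x_j^p$. The definitions give
$$
dW=\Lambda^{p-1}d\Lambda+\sum_ja_j^pw_j^{p-1}dw_j, \qquad
dh_i^\sharp=\sum_j\Big(\frac{\pd h_i}{\pd w_j}\Big)^pw_j^{p-1}dw_j.
$$
Consequently,
$$
d\Xi=\Lambda^{p-1}d\Lambda=J(x)\Lambda_0^{p-1}d\Lambda_0.
$$
Moreover, $\Xi$ vanishes at $w=x$. An element of $B$ is determined by its differential and its constant term. Hence $\Xi \in B_0$, it has no terms of degree less than $2p$, and its part of degree $2p$ is determined by $q_0$.

After a linear change of the $\sigma_i$, we have $q_0=\sum_ic_i\sigma_i^2$ with all $c_i \ne 0$. The part of $\Xi$ of degree $2p$ is then the reduction of $J(x)\wti{q}_0^{\,p}/p$, computed in $\Z[\sigma]/(\sigma_i^p)$. Since $2\nu=r(p-1)$ is the top degree of $B_0$, the element $\Xi^{\nu_1}\Lambda_0^{\nu_0}$ is $J(x)^{\nu_1}$ times the reduction of
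$$
\frac{\wti{q}_0^{\,\nu}}{p^{\nu_1}}=\frac{\nu!}{p^{\nu_1}\big(\frac{p-1}{2}!\big)^r}\prod_{i=1}^r\wti{c}_i^{\,(p-1)/2}\sigma_i^{p-1}.
$$
As $v_p(\nu!)=\nu_1$, we conclude that $\Xi^{\nu_1}\Lambda^{\nu_0}$ is a unit of $B$ times $\prod_i\sigma_i^{p-1}$.

By Lemma~\ref{lem-contact}(1), each $\iota_b$ lies in $B_0$. So it acts on $\prod_i\sigma_i^{p-1}$ as the scalar $\iota_b(x)$. If $x \notin L_{x_0}$, then $\iota(x) \ne \iota(x_0)$, and $g$ annihilates this element. If $x=x_0$, then $\Xi^{\nu_1}\Lambda^{\nu_0}g$ is a unit times $\prod_i\sigma_i^{p-1}\prod_jt_j^{p-1}$, which generates the socle.
\end{proof}

\section{Nonexistence in groups which are not elementary abelian}\label{sec5}

We return to the set $R$ and assume $d \ge 1$. Put $X=z(R) \subset \Fp^M$.

\subsection{Polynomial graphs in a relative difference set}

\begin{proposition}\label{prop-graphs}
There are a small polynomial $P$ and a family of $d$-dimensional affine subspaces $L$ of $\Fp^M$, such that $Z=\{z \in X \mid P(z) \ne 0\}$ is nonempty, the sets $Z \cap L$ partition $Z$, and the following holds.
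\begin{itemize}
\item[(1)] Each point of $Z$ has exactly one preimage in $R$.
\item[(2)] For each $L$, there is a small polynomial $s_L$ on $L$, not identically zero, such that $Z$ contains all points of $L$ where $s_L \ne 0$.
\item[(3)] For each $L$, the preimages in $R$ of the points of $Z \cap L$ lie in one coset of $E$. They satisfy $(y_1,\ldots,y_d)=Q_L(z)$, for a polynomial map $Q_L:L \rightarrow \Fp^d$ of degree at most $2m$.
\item[(4)] For each $L$ and each $z_0 \in Z \cap L$, there is a function $\theta$ on $X$ which is nonzero at $z_0$ and vanishes outside $Z \cap L$, such that $\theta \circ z$ has cost at most $(m-2d)(p-1)/2+o(p)$ on $R+pG$, with respect to the characters of order at most $p^2$.
\end{itemize}
\end{proposition}
\begin{proof}
We split the proof into five steps.

\emph{Step 1: Discarding atypical points.} By the Sidon property and \eqref{eqn-pG}, at most $n/p$ elements of $R$ share their coset of $pG$ with another element of $R$. Next, the sum of the squares of the sizes of the fibers of $\kappa$ on $R$ is at most $n+p^{2m-d} \le 2p^{2m-d}$. So at most $2n/\sqrt{p}$ elements lie in fibers of size more than $p^{m-d+1/2}$. By Lemma~\ref{lem-closure}, some $P_0$ of degree at most $T_0$ vanishes at the images of all these elements, but not on all of $X$.

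Apply Lemma~\ref{lem-leaf} to $X$ and $P_0$, and let $T$, $P$, $h_i$, $Y$ and $Z$ be as there. Then (1) holds, and each fiber of $\kappa$ on $Z$ has at most $p^{m-d+1/2}$ points. These properties persist when we shrink $Z$ below.

\emph{Step 2: Local coordinates.} Take a point of $Z$ at which $d\kappa$ has the largest rank on the tangent space of $Y$. Choose local coordinates on $Y$ at this point, consisting of a maximal possible subset $\kappa'$ of $\kappa$ and of $k$ further variables $u_1,\ldots,u_k$. Multiply $P$ by the corresponding Jacobian minor $J$. Let $\pd_j$ be the derivation with respect to $u_j$. By maximality, $J\pd_j\kappa$ vanishes on $Z$. By Lemma~\ref{lem-leaf}(2),
\begin{equation}\label{eqn-kappa}
\pd_j\kappa=0 \quad \mbox{on $Y$ near each point of $Z$.}
\end{equation}

Let $r$ be the largest rank of $H(f)=(\pd_i\pd_jf)$ at a point of $Z$, over all linear forms $f$ over $\Fp$. A minor of $J^3H(f)$ of order $r+1$ is a form of degree $r+1<p$ in the coefficients of $f$. The coefficients of this form have degree $O(T)$ and vanish on $Z$, hence on $Y$ near $Z$. A symmetric matrix of rank $r$ has a nonzero principal minor of order $r$. So, after renumbering the $u_j$, we can choose $f$ such that the polynomial $D$ of Section~\ref{sec4} does not vanish on all of $Z$. Multiply $P$ by $D$.

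Now each $z_0 \in Z$ is a regular point of the variety defined by the $h_i$ and the linear equations $\kappa'=\kappa'(z_0)$. We obtain affine subspaces $L=L_{z_0}$ of dimension $l=k-r$. By \eqref{eqn-kappa}, $\kappa$ is constant on each of them. By Lemma~\ref{lem-contact}(3), distinct subspaces have no common point where $D \ne 0$. In particular, they partition $Z$.

\emph{Step 3: We have $k \le m-d$.} Let $\mathcal{C}$ be a space of polynomials in $\kappa$ of degree at most $T_0$, which has dimension $\dim(\kappa(Z))$ and injects into the functions on $\kappa(Z)$. Suppose that $\sum_{|\alpha| \le T_0}c_\alpha(\kappa)u^\alpha$ vanishes on $Z$, where the $c_\alpha \in \mathcal{C}$ are not all zero. Then it vanishes on $Y$ near $Z$. Apply $\pd^\alpha$, where $|\alpha|$ is maximal with $c_\alpha \ne 0$. By \eqref{eqn-kappa}, we find that $c_\alpha$ vanishes on $\kappa(Z)$, a contradiction. Together with Lemma~\ref{lem-closure}, this gives
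$$
p^{-1/10}|\kappa(Z)|\cdot p^{k-1/10} \le \dim(\kappa(Z))\binom{T_0+k}{k} \le |Z| \le |\kappa(Z)|\,p^{m-d+1/2}.
$$
Hence $k \le m-d$. Putting $\gamma=(m-r)/2$, we obtain
\begin{equation}\label{eqn-gamma}
\gamma \ge (l+d)/2.
\end{equation}

\emph{Step 4: We have $l=d$ and $r=m-2d$.} Let $z_0 \in Z$ and $L=L_{z_0}$. Let $\theta$ be the product of $P$, the indicator function of $\{\kappa=\kappa(z_0)\}$, and the polynomial given by Lemma~\ref{lem-isolate}. On $X$, it is nonzero at $z_0$ and vanishes outside $Z \cap L$. By Lemma~\ref{lem-cost}, its cost on $R+pG$, with respect to the characters of order at most $p^2$, exceeds $r(p-1)/2$ by at most a small number.

Let $F$ be the coset of $E$ containing the preimage of $z_0$, and let $Z_{L,F}$ be the set of points of $Z \cap L$ whose preimage lies in $F$. Let $\mu$ be the function on $L$ which equals $\theta$ on $Z_{L,F}$ and vanishes elsewhere. By (1), we may regard the $y_i$ as functions on $Z$. By \eqref{eqn-moment} and Lemma~\ref{lem-cost}(3), there is a small number $\Delta$ such that for all polynomials $q$, all $i \le d$ and all $t \ge 0$,
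\begin{equation}\label{eqn-vanish}
\sum_{z \in L}\mu(z)y_i(z)^tq(z)=0 \qquad \mbox{if } \deg q+2mt<\gamma(p-1)-\Delta.
\end{equation}
Taking $t=0$, Lemma~\ref{lem-RM} shows that $\gamma \le l$, and that each nonempty set $Z_{L,F}$ has at least $p^{\gamma-o(1)}$ points.

By Lemmas~\ref{lem-leaf}(2) and~\ref{lem-contact}(2), each $L$ lies in $\cl(Z)$. The sets $L \cap \{D \ne 0\}$ are disjoint, and each has at least $p^l/2$ points. By Lemma~\ref{lem-closure}, there are at most $2p^{1/10-l}|Z|$ subspaces $L$. So one of them satisfies $|Z \cap L| \ge p^{l-1/10}/2$.

For this $L$, the difference of the preimages of two points of any $Z_{L,F}$ lies in a fixed subgroup of order $p^{l+d}$, namely the group of elements of $E$ whose image under $z$ is parallel to $L$. By the Sidon property,
$$
p^{\gamma-o(1)}\cdot\frac{p^{l-1/10}}{2} \le \sum_F|Z_{L,F}|^2 \le p^l+p^{l+d}.
$$
As $2\gamma$ is an integer, we get $\gamma \le d$. Combining $\gamma \le l$, $\gamma \le d$ and \eqref{eqn-gamma} yields $\gamma=l=d$. Thus $r=m-2d$, and (4) follows.

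\emph{Step 5: The polynomial maps.} Let $z_0$, $L$, $F$ and $\mu$ be as in Step 4, and fix $i \le d$. By \eqref{eqn-vanish} and Lemma~\ref{lem-RM}, the function $\mu y_i^t$ is given on $L$ by a polynomial $s_t$ of degree at most $2mt+\Delta$. In particular, (2) holds with $s_L=s_0$.

Put $t_0=\lfloor p/(10m)\rfloor$. For $1 \le t \le t_0$, the two sides of $s_ts_0=s_{t-1}s_1$ agree as functions and have degree less than $p$. So they agree as polynomials, and $s_{t_0}=s_0(s_1/s_0)^{t_0}$. Since $t_0>\Delta \ge \deg s_0$, unique factorization shows that $s_1/s_0$ is a polynomial. Its degree is at most $(2mt_0+\Delta)/t_0<2m+1$, and it equals $y_i$ on the support of $\mu$.

This support contains $z_0$ and all but $o(p^d)$ points of $L$. Hence the coset $F$ and the polynomials $s_1/s_0$ are the same for all $z_0 \in Z \cap L$. This proves (3).
\end{proof}

By (2), a small polynomial which vanishes on $Z \cap L$ is identically zero on $L$. We also need the following consequence of the Sidon property.

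\begin{lemma}\label{lem-hessian}
For each $L$, there are at most $dp^{d-1}$ vectors $b \in \Fp^d$ such that $\det\Hess(b \cdot Q_L)$ vanishes identically on $L$.
\end{lemma}
\begin{proof}
The determinant has degree at most $d$ in $b$, so it suffices to show that it is a nonzero polynomial in $(b,z)$. Suppose that the generic rank $r'$ of $\Hess(b \cdot Q_L)$ is less than $d$. It is attained at some rational pair $(b,z)$ with $s_L(z) \ne 0$. The corresponding point of the graph of $Q_L$ is regular for the linear form $b \cdot y$. By Lemma~\ref{lem-contact}(2), the graph contains a line through this point. On this line, $s_L$ has only $o(p)$ zeros, and all the other points correspond to elements of $R$ in one coset of $E$. So $R$ contains a nontrivial three-term arithmetic progression, contrary to the Sidon property.
\end{proof}

\subsection{Proof of the main theorem}

The characters of large order have so far served only to produce indicator functions. We now use one of them as a further coordinate. The next lemma shows that this loses only one factor $p$ in divisibility.

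\begin{lemma}\label{lem-loss}
Let $\chi$ have order $p^e \ge p^2$, let $C$ be a coset of $\ker\chi^p$, and let $g_0 \in p^{e-1}G$. Put $\Omega=(R \cap C) \cup ((R \cap C)+g_0)$. Let $\cX$ be generated by $\chi$ and the characters of order at most $p^2$. If $\theta$ has cost less than $(m-2)(p-1)/2$ on $\Omega$ with respect to $\cX$, then
$$
\sum_{x \in R \cap C}\big(\theta(x)-\theta(x+g_0)\big)=0.
$$
\end{lemma}
\begin{proof}
Note that $\Omega \subset C$. On $C$, each element of $\cX$ is a root of unity times some $\rho=\chi^\lambda\psi$, where $0 \le \lambda<p$ and $\psi^{p^2}=1$. It suffices to show that
$$
v_p\big((1-\rho(g_0))\,\rho(R \cap C)\big) \ge m/2-1.
$$
If $e=2$, then $C$ is a coset of a subgroup of index $p$, and this follows from Lemma~\ref{lem-char}(1).

Let $e \ge 3$. If $\lambda=0$, then $\rho(g_0)=1$. Otherwise $\rho$ has order $p^e$. Let $c$ be the value of $\chi^p$ on $C$. Then $C$ is the disjoint union of the sets $\{\rho^p=c^\lambda c'\} \cap \{\psi^p=c'\}$, where $c'$ runs over the $p$-th roots of unity. Therefore,
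$$
\rho(R \cap C)=\frac1p\sum_{c'}\sum_{j=0}^{p-1}c'^{-j}\,(\rho\psi^{pj})\big(R \cap \{\rho^p=c^\lambda c'\}\big).
$$
Since $(\rho\psi^{pj})^p=\rho^p$, each character sum on the right has valuation at least $m/2$ by Lemma~\ref{lem-char}.
\end{proof}

Now we are ready to prove Theorem~\ref{thm-main}.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Suppose that $G$ is not elementary abelian. By Theorem~\ref{thm-toprank}, we have $d \ge 3$. Take $P$, $Z$ and the subspaces $L$ from Proposition~\ref{prop-graphs}. We shall construct a function which contradicts Lemma~\ref{lem-loss}.

\emph{Step 1: Choosing a character.} Call $L$ \emph{bad} for $b \in \Fp^d$ if $\det\Hess(b \cdot Q_L)$ vanishes identically. By Lemma~\ref{lem-hessian} and averaging, there is a vector $b$ with $b_1 \ne 0$, for which at most $2d|Z|/p$ points of $Z$ lie on bad subspaces. By Lemma~\ref{lem-closure}, some polynomial $P_1$ of degree at most $T_0$ vanishes at these points, but not on all of $Z$.

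Lift the $b_i$ to integers and put $\chi(x)=\prod_{i \le d}\zeta_{p^{e_i}}^{b_ix_i}$. This character has order $p^e$, and on each coset of $E$ it is a constant times $\omega^{b \cdot y}$. Choose $g_0 \in p^{e-1}G$ with $\chi(g_0)=\omega$. Choose a coset $C$ of $\ker\chi^p$ such that
$$
S=\{z(x) \mid x \in R \cap C,\ (PP_1)(z(x)) \ne 0\}
$$
is nonempty, and let $\Omega$ and $\cX$ be as in Lemma~\ref{lem-loss}. On $C$, write $\chi=\zeta\omega^{\eta}$, with a fixed root of unity $\zeta$ and a function $\eta:C \rightarrow \Fp$. Then $z_1,\ldots,z_M$ and $\eta$ are coordinates on $\Omega$. Translation by $g_0$ fixes $z$ and adds one to $\eta$. By Proposition~\ref{prop-graphs}(1), exactly two points of $\Omega$ lie above each point of $S$, one in $R$ and one in $R+g_0$. Let $S^+$ be the set of their $2|S|$ coordinate vectors $(z,\eta)$.

\emph{Step 2: An equation for $\eta$.} Consider polynomials $g=\sum_{j \le T_0}c_j(z)\eta^j$ with $\deg c_j \le T_0$. By Lemma~\ref{lem-closure}, $(T_0+1)\dim(S)>2|S|$. So some $g$ vanishes on $S^+$, although not all $c_j$ vanish on $S$. Choose such a $g$ of least degree in $\eta$. This degree is positive and less than $p$, and the leading coefficient does not vanish on all of $S$. By minimality, $\pd g/\pd\eta$ is nonzero at some $(z_0,\eta_0) \in S^+$. The small polynomial $h=PP_1g$ vanishes on $\Omega$, and $\pd h/\pd\eta$ is nonzero at $(z_0,\eta_0)$.

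Let $L$ be the subspace containing $z_0$. It is not bad, because $P_1(z_0) \ne 0$. By Proposition~\ref{prop-graphs}(3), the preimages of the points of $Z \cap L$ lie in one coset of $E$, hence in $C$. Moreover, there is a polynomial $q=b \cdot Q_L+\mbox{const}$ on $L$, with $q(z_0)=\eta_0$, such that $(z,q(z))$ comes from a point of $\Omega$ for each $z \in Z \cap L$. The small polynomial $h(z,q(z))$ vanishes on $Z \cap L$, so it is identically zero on $L$. The small polynomials $\frac{\pd h}{\pd\eta}(z,q(z))$ and $\det\Hess q$ are not identically zero. Choose $z^* \in Z \cap L$ at which both are nonzero, and put $x^*=(z^*,q(z^*))$.

\emph{Step 3: Isolating one point.} Since $d \ge 3$, there is a three-dimensional affine subspace $\Pi \subset L$ through $z^*$ on which $\Hess q(z^*)$ is nondegenerate. Let $Y'$ be defined in the $(z,\eta)$-space by $h$ and the linear equations of $\Pi$. Near $x^*$, it is smooth and coincides with the graph of $q|_\Pi$.

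We apply Lemma~\ref{lem-isolate} to $Y'$, with $f=\eta$ and $k=r=3$. Here, the regular points are just the points of $Y'(\Fp)$ where $D \ne 0$, and $L_{x^*}=\{x^*\}$. Multiplying the resulting polynomial by $D$, we obtain a function $\theta_1$ which is nonzero at $x^*$ and vanishes at all other points of $Y'(\Fp)$. By Lemma~\ref{lem-cost}, its cost on $\Omega$ is at most $3(p-1)/2+o(p)$.

Let $\theta_2$ be a polynomial in $z$ of degree $(d-3)(p-1)$ whose restriction to $L$ is the indicator function of $\Pi$. Let $\theta_3$ be given by Proposition~\ref{prop-graphs}(4) for the point $z^*$. The product $\theta=\theta_1\theta_2\theta_3$ has cost at most
$$
\Big(\frac32+(d-3)+\frac{m-2d}{2}\Big)(p-1)+o(p)=\frac{(m-3)(p-1)}{2}+o(p)<\frac{(m-2)(p-1)}{2}.
$$

Suppose $\theta$ is nonzero at a point of $\Omega$ with coordinates $(z,\eta)$. The factors $\theta_3$ and $\theta_2$ force $z \in \Pi$. As $h$ vanishes on $\Omega$, we get $(z,\eta) \in Y'$, and then $\theta_1$ forces $(z,\eta)=x^*$. Conversely, $\theta$ is nonzero at $x^*$. Let $x$ be the unique preimage of $z^*$ in $R$. Exactly one of $x$ and $x+g_0$ has coordinates $x^*$. So the sum in Lemma~\ref{lem-loss} has exactly one nonzero term, which is a contradiction.
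\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
Let $R$ be a $(p^m,p^m,p^m,1)$-RDS in $G$ relative to $N$. By Theorem~\ref{thm-main}, $G$ is elementary abelian. So $N$ has a complement, and $R$ is the graph of a planar function. Moreover, some isomorphism $G \rightarrow \wh{G}$ maps $N$ onto $N^\perp$, and it maps $R$ to an RDS relative to $N^\perp$. By Proposition~\ref{prop-LPS}(2), $R$ is a primitive formally dual set. Its multiset of differences is $n\{0\}+G-N$, so its rank is three by Proposition~\ref{prop-LPS}(1). The same proposition shows that each rank three set is such an RDS. Finally, $\{(x,x^2) \mid x \in \mathbb{F}_{p^m}\}$ is an example in $\Z_p^{2m}$.
\end{proof}

\section{Concluding remarks}\label{sec6}

For each $m$ and all large primes $p$, we determined the abelian groups containing a $(p^m,p^m,p^m,1)$-RDS, and hence the groups of order $p^{2m}$ containing a primitive formally dual set of rank three. In this range, the rank bound of \cite{BJS} rises from $m+1$ to the optimal value $2m$, and Problem (2) of \cite{LPS} has the answer expected there. We close with three problems.
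\begin{itemize}
\item[(1)] Prove Conjecture~\ref{conj-main} for all odd primes. Our proof is effective, but Section~\ref{sec4} needs $p$ to be much larger than $m$. Only Theorem~\ref{thm-toprank} is uniform in $m$.
\item[(2)] By Corollary~\ref{cor-main}, classifying the rank three sets for large $p$ amounts to classifying planar functions. Is every planar function on $\Fp^m$ quadratic when $p$ is large in terms of $m$? This would be a case of the conjecture of Dembowski and Ostrom \cite{DO}.
\item[(3)] Skew Hadamard difference sets also give rise to formally dual pairs \cite{LPS}, and they are likewise expected to exist only in elementary abelian groups. Lemma~\ref{lem-cost} applies to any abelian $p$-group, but these sets are too dense for Step 3 of Proposition~\ref{prop-graphs}. Is there a substitute for that step?
\end{itemize}

\end{document}
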